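# Semi-stable reduction of $p$-cyclic covers in equal characteristic $p>0$: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Saïdi's two theorems on cyclic covers of degree $p$ in equal characteristic: the existence of a torsor structure, and the realisation of degeneration data. The first follows from one minimal choice. The second follows from Newton's method and partial fractions. We also show that the first theorem needs an additional hypothesis, and that the second is false in degree $p^2$.

## 0. Introduction

Let $R$ be a complete discrete valuation ring of characteristic $p$, with uniformiser $\pi$, fraction field $K$ and residue field $k$. The introduction of [S] singles out two theorems.

The first ([S, 2.2.1]; see also [S-1]) concerns a $\mathbb Z/p$-cover $f:Y\to X$ of normal flat (formal) $R$-schemes of finite type, étale on the generic fibre, with $X_k$ integral and $Y_k$ reduced. It asserts that $f$ is a torsor under a finite flat group scheme. In this generality the assertion is false (4.1). In section I we determine exactly when it holds. Let $\mathcal M_n$ be the kernel of $\wp_n(x)=x^p-\pi^{n(p-1)}x$ on $\mathbb G_{a,R}$.

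**Theorem 1.3.** *The different of $f$ at the generic point of $X_k$ has degree $n(p-1)$ for some $n\ge0$. If $X_k$ is normal, then $f$ is an $\mathcal M_n$-torsor. For arbitrary $X_k$, it is an $\mathcal M_n$-torsor if and only if it is flat.*

The second theorem ([S, 5.2.4 and 6.2.3]) is the goal of that paper. The semi-stable reduction of a cyclic cover of the formal disc yields a *degeneration datum*, which is a tree of projective lines carrying torsors. The theorem asserts that the resulting map $\operatorname{Sp}$ from covers to data is surjective in degrees $p$ and $p^2$. In sections II and III we prove the following.

**Theorem 3.4.** *Let $k$ be algebraically closed. Every simple degeneration datum of rank $p$ is realised, over $R$ itself, by a cover $y^p-y=F(T)$ of $\operatorname{Spf}R[[T]]$ with $F\in K(T)$. In particular $\operatorname{Sp}$ is surjective in degree $p$.*

We prove no realisation theorem in degree $p^2$. Statement [S, 6.2.3] fails already for a tree with one vertex (4.2).

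The proof of realisation in [S] uses normal forms over the boundary rings, a vanishing cycles formula, two applications of formal patching and a contraction. Maugeais [M] also uses formal patching. The related theorems of Henrio [H], Brezner and Temkin [B-T] and Dang [D] likewise rest on gluing covers along boundaries. We keep from [S] the induction on the tree and the monomial local equations. The rest is replaced by Lemma 2.2, which involves only rational functions, and by one explicit parametrisation.

The iteration in Lemma 2.2 is of the classical kind found in Cartan's lemma, and it expresses the rigidity of $\mathbb P^1$. A different construction by rational functions, for specially chosen trees and using Swan conductors, appears in [D-1]. The minimal choice in section I is the counterpart, on $Y$, of choosing a best Artin–Schreier equation as in [E], [K] and [S]. Sections I–III use no result of [S].

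## I. Degeneration of $\mathbb Z/p$-torsors

**1.1.** Let $\sigma$ be the generator $1$ of $\mathbb Z/p$. We identify $\mathbb Z/p$ with $(\mathcal M_n)_K$ by $1\mapsto\pi^n$. A bar denotes reduction modulo $\pi$.

**1.2. Lemma.** *Let $\mathbb Z/p$ act on a flat $R$-algebra $B$, with ring of invariants $A$, so that $B[1/\pi]$ is a torsor over $A[1/\pi]$. Assume that $\bar B$ is reduced and that $\bar A$ is a normal domain. Then there are $n\ge0$ and $a\in A$ such that*
$$B=A[y]/(\wp_n(y)-a),\qquad \sigma y=y+\pi^n .$$
*If $n>0$, then $\bar a$ is not a $p$-th power in $\operatorname{Frac}\bar A$.*

**Proof.** By Artin–Schreier theory, $B[1/\pi]$ has a basis $1,z,\dots,z^{p-1}$ over $A[1/\pi]$ with $\sigma z=z+1$. So the equation $\sigma y=y+\pi^n$ has a solution $y\in B$ for large $n$. Choose a solution with $n\ge0$ **minimal**.

The elements $a=\wp_n(y)$ and $y/\pi^n-z$ are invariant. Hence $C=A[y]$ is defined by the equation $\wp_n(y)=a$, and $C[1/\pi]=B[1/\pi]$.

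We claim that $\bar C$ is reduced. If $n=0$, it is étale over $\bar A$. Let $n>0$, and suppose that $\bar a$ is a $p$-th power in $\operatorname{Frac}\bar A$. By normality $\bar a=\bar c^{\,p}$ with $c\in A$. Then $(y-c)^p\in\pi B$, so $y-c\in\pi B$, and $(y-c)/\pi$ contradicts the minimality of $n$. Thus $\bar a$ is not a $p$-th power, and $\bar C$ is a domain.

If $B\ne C$, there is $b\in B\setminus C$ with $\pi b\in C$. An integral equation for $b$ over $A$ shows that $\pi b$ is nilpotent in $\bar C$. So $\pi b\in\pi C$, a contradiction. ∎

**1.3. Theorem.** *Let $f:Y\to X$ be as in the introduction. Its different at the generic point of $X_k$ has degree $n(p-1)$ for some $n\ge0$. If $X_k$ is normal, or if $f$ is flat, then $f$ is an $\mathcal M_n$-torsor. Its special fibre is then an étale $\mathbb Z/p$-torsor if $n=0$, and an $\alpha_p$-torsor if $n>0$.*

**Proof.** Let $A\subset B$ describe $f$ over an affine open set meeting $X_k$. Lemma 1.2 applies to the discrete valuation ring $A_{(\pi)}$. It shows that the different there is generated by $\pi^{n(p-1)}$, so $n$ is determined by $f$.

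If $X_k$ is normal, the lemma applies to $A$ itself and exhibits $B$ as an $\mathcal M_n$-torsor. These local actions agree on overlaps, because they extend the given action on the generic fibre.

In general we have torsor structures over $A[1/\pi]$ and over $A_{(\pi)}$, that is, in codimension one. Since $B$ is normal and $\mathcal O(\mathcal M_n)$ is free, the coaction sends $B$ into $B\otimes_R\mathcal O(\mathcal M_n)$. If $f$ is flat, then
$$B\otimes_AB\to B\otimes_R\mathcal O(\mathcal M_n)$$
is a map of projective $B$-modules of rank $p$. Its determinant is invertible in codimension one, hence invertible. ∎

**1.4. Remark.** Flatness is of course necessary for $f$ to be a torsor. In 1.2, normality served only to ensure that an element of $\bar A$ with a $p$-th root in $\operatorname{Frac}\bar A$ has one in $\bar A$. This weaker condition therefore suffices in 1.3. It is used tacitly in the proof of [S, 2.2.1].

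## II. Rational functions with prescribed germs

**2.1.** From now on $k$ is algebraically closed, and we write $R=k[[\pi]]$. Let $\Sigma\subset\mathbb P^1(k)$ be a finite set containing $\infty$, with complement $U$. Put $t_x=t-x$ for finite $x$, and $t_\infty=1/t$. Let $\Lambda_x$ be the localisation of $R[[t_x]]$ at $(\pi)$. For $x\in\Sigma$, both $\Lambda_x$ and $\mathcal O(U)[[\pi]]$ are subrings of $k((t_x))[[\pi]]$.

**2.2. Lemma.** *Let $u\in\mathcal O(U)$ satisfy $u'=du/dt\neq0$. For each $x\in\Sigma$, let $G_x\in\Lambda_x$ reduce to $u$. Then there are a lift $F\in\mathcal O(U)[[\pi]]$ of $u$ and $R$-automorphisms $\varphi_x$ of $R[[t_x]]$ such that*
$$F=\varphi_x(G_x)\qquad\text{for all }x\in\Sigma .$$
*Moreover $F\in K(t)$, and $\varphi_\infty$ preserves the ideal $(t_\infty)$.*

**Proof.** We look for $\varphi_x$ in the form $t\mapsto t+\xi_x$ with $\xi_x\in\pi R[[t_x]]$. Such a substitution is an automorphism of $R[[t_x]]$. At infinity it reads $t_\infty\mapsto t_\infty/(1+\xi_\infty t_\infty)$.

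Start with $F=u$ and $\xi_x=0$. Suppose that for some $N\ge1$ and all $x\in\Sigma$,
$$G_x(t+\xi_x)\equiv F+\pi^NE_x \pmod{\pi^{N+1}},\qquad E_x\in k((t_x)).$$
Let $h\in\mathcal O(U)$ be the sum of the polar parts of the series $E_x/u'$. Then $\eta_x=h-E_x/u'$ lies in $k[[t_x]]$ for every $x$. Replace
$$\xi_x\ \text{ by }\ \xi_x+\pi^N\eta_x,\qquad F\ \text{ by }\ F+\pi^Nhu'.$$
Since $E_x+\eta_xu'=hu'$, Taylor's formula now gives $G_x(t+\xi_x)\equiv F$ modulo $\pi^{N+1}$. In the limit we obtain $F$ and the $\varphi_x$.

It remains to see that $F$ is rational. As $F\in\Lambda_x$, Weierstrass preparation gives a monic polynomial $P_x$ over $R$ with $P_x(t_x)F\in R[[t_x]]$. Put
$$Q=t^{\deg P_\infty}\prod_{x\in\Sigma}P_x(t_x)\in R[t],\qquad d=\sum_x\deg P_x .$$
Every coefficient of $QF$, as a series in $\pi$, is regular on $\mathbb A^1$ and has a pole of order at most $d$ at infinity. Hence $QF\in R[t]$. ∎

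## III. Realisation of degeneration data

**3.1. Types.** Consider a reduced torsor $\bar\wp_n(y)=u$ over $k((t))$. By adding an element of $\bar\wp_n(k((t)))$ to $u$ and extracting a root of order prime to $p$, we can arrange that $u=s^m$ for a uniformiser $s$. If $n>0$, then $m$ is prime to $p$. If $n=0$, then $m$ is negative and prime to $p$, or else $m=0$ and the torsor is trivial. We call $m$ the *exponent*. It is the negative of the conductor.

A *cover* of the disc $D=\operatorname{Spf}R[[t]]$ is its normalisation in a $\mathbb Z/p$-torsor over $\operatorname{Frac}R[[t]]$. If its special fibre is reduced, Lemma 1.2 gives an equation
$$y^p-y=\pi^{-pn}G,\qquad G\in R[[t]]_{(\pi)},$$
where $\bar G$ has some exponent $m$. The pair $(n,m)$ is the *type* of the cover. The normal form $s^m$ yields:

$(*)$ *Given a cover of type $(n,m)$ and any $u\in k((t))$ of exponent $m$, we can arrange that $\bar G=u$, by applying an automorphism of $k[[t]]$ and adding to $G$ an element $\wp_n(b)$ with $b\in k((t))$.*

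**3.2. Definition** ([S, 5.2.2]). A *simple degeneration datum* of rank $p$ and type $(n,m)$, where $n\ge0$, consists of:

- a tree of projective lines $X_i$ over $k$, with a smooth *root point* $x_0\in X_0$ and finitely many other smooth *marked points*;
- for each $i$, an integer $n_i\ge0$ and an $(\mathcal M_{n_i})_k$-torsor $V_i\to U_i$ with $V_i$ smooth, where $U_i\subset X_i$ is the complement of the *special points* (root, nodes and marked points);
- an integer $e_x\ge1$, the *thickness*, at each node and at the root.

Write $m_{i,x}$ for the exponent of $V_i$ at a special point $x$. We require:

**(D1)** $m_{i,x}<0$ at each marked point;

**(D2)** $m_{j,x}=-m_{i,x}$ and $p(n_i-n_j)=e_xm_{i,x}$ at each node $x\in X_i\cap X_j$;

**(D3)** $m_{0,x_0}=-m$ and $p(n-n_0)=e_{x_0}m$.

A cover of $D$ of type $(n,m)$ *realises* the datum if $D$ has a semi-stable blow-up with the following properties. Its exceptional fibre is the given tree, attached at $x_0$, with the given thicknesses. Its normalisation in the cover is semi-stable, and is smooth away from the nodes and the root. The branch points specialise bijectively to the marked points. Above $U_i$, the cover is an $\mathcal M_{n_i}$-torsor with special fibre $V_i$.

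This differs from the presentation in [S] in three harmless ways.

1. We also allow the exponent $0$ at the nodes and at the root.
2. In [S] one also records the degree $r(p-1)$ of the ramification divisor, subject to a genus formula, Deg.8, written with conductors. That formula just says $r=\sum_{x\text{ marked}}(1-m_{i,x})$. Indeed, $-2+\sum_x(1-m_{i,x})$ vanishes when $n_i>0$, since $V_i$ is smooth, and it suffices to sum this quantity over all $i$. The covers constructed below have this value of $r$.
3. The map $\operatorname{Sp}$ uses minimal models. Its target must therefore be understood to exclude data for which some component upstairs is rational with fewer than three special points. We realise those data too, by non-minimal models.

**3.3. Lemma.** *Let $n\ge0$, and let $h>0$ be prime to $p$. In the cover $y^p-y=\pi^{-pn}s^{-h}$, the normalisation of $R[[s]]$ is $R[[Z]]$. For $\tau\ge1$, the normalisation of $R[[s,S]]/(sS-\pi^{p\tau})$ is $R[[Z,Z']]/(ZZ'-\pi^\tau)$.*

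**Proof.** Put $w=(1-(\pi^nZ^h)^{p-1})^{1/h}$, a unit of $R[[Z]]$, and set
$$y=\pi^{-n}Z^{-h},\qquad s=Z^p/w,\qquad S=Z'^pw .$$
The equations are satisfied. In both cases the proposed ring is normal and finite of degree $p$ over the base. The element $y$ generates the extension of fraction fields, because the reduction $Z^{-h}$ of $\pi^ny$ does not lie in $k((s))$. ∎

**3.4. Theorem.** *Every simple degeneration datum of rank $p$ is realised by a cover of $\operatorname{Spf}R[[T]]$ given by an Artin–Schreier equation with right-hand side in $K(T)$.*

**Proof.** We use induction on the number of components. Choose a coordinate $t$ on $X_0$ with $x_0=\infty$. Let $\Sigma$ be the set of special points of $X_0$, and let $\bar\wp_{n_0}(y)=u$ be an equation of $V_0$. If $n_0>0$, then $u'\ne0$ because $V_0$ is smooth. If $n_0=0$, we ensure $u'\neq0$ by adding $t^p-t$ if necessary.

For each $x\in\Sigma$, choose a cover of $D_x=\operatorname{Spf}R[[t_x]]$ of type $(n_0,m_{0,x})$ as follows.

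- If $x$ is a node, the part of the tree beyond $x$ is a datum of this type, by (D2). Take a cover realising it.
- If $x$ is a marked point or the root, take $y^p-y=\pi^{-pn_0}t_x^{m_{0,x}}$.

By $(*)$, these covers have equations $y^p-y=\pi^{-pn_0}G_x$ with $\bar G_x=u$. Let $F\in K(t)$ be given by Lemma 2.2. Put $e=e_{x_0}$ and $T=\pi^et$. We claim that
$$y^p-y=\pi^{-pn_0}F(T/\pi^e)$$
is the required cover of $\operatorname{Spf}R[[T]]$. Blow up the ideal $(T,\pi^e)$. The exceptional line has coordinate $t$, and we identify it with $X_0$.

*Above $U_0$*, the equation reads $\wp_{n_0}(\pi^{n_0}y)=F$. It defines an $\mathcal M_{n_0}$-torsor with smooth special fibre $V_0$. This torsor is therefore the normalisation.

*At a finite point $x\in\Sigma$*, the automorphism $\varphi_x$ identifies our cover with the chosen cover of $D_x$. If $x$ is marked, this cover is smooth by (D1) and 3.3, and it has a single branch point, of conductor $-m_{0,x}$. If $x$ is a node of the tree, we perform at $x$ the blow-up supplied by the induction hypothesis. This produces the part of the datum beyond $x$.

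*At the root*, the cover of $D_\infty$ has the equation $y^p-y=\pi^{-pn_0}s^{-m}$, where $s$ is $t_\infty$ times a unit. The complete local ring of the blow-up is
$$R[[t_\infty,T]]/(t_\infty T-\pi^e)=R[[s,S]]/(sS-\pi^e),$$
where $S$ is $T$ times a unit. By (D3), the equation over this ring is
$$y^p-y=\pi^{-pn_0}s^{-m}=\pi^{-pn}S^{m}.$$
The second expression shows that the cover has type $(n,m)$. If $m=0$, the cover of this double point is trivial. Otherwise $p$ divides $e$, and 3.3, applied to the expression with negative exponent, shows that the normalisation is an ordinary double point. ∎

**3.5. The map Sp.** For completeness we check that, conversely, covers give data. The argument uses the function $\sigma Z/Z-1$, as in [G-Ma] and [H].

After a finite extension of $R$, a cover of $D$ has reduced special fibre [E]. It is algebraic by $(*)$ and 2.2: take $\Sigma=\{0,\infty\}$ and $G_\infty=u=t^m$, or $t^p-t$ if $m=0$. After a further extension it therefore has a minimal semi-stable model on which the ramification points specialise to distinct smooth points [De-Mu]. The quotient is a semi-stable model of $D$ [R, Appendice]. This gives the tree, which is empty if no blow-up is needed.

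Theorem 1.3 gives the torsors $V_i$. They are smooth, because nodes map to nodes. Indeed, if $\sigma$ swapped the branches of a node, its image would be a smooth point with split boundary, and 1.3 would make the cover étale there.

Consider a boundary $k((Z))[[\pi]]$ upstairs which is stable under $\sigma$ and has type $(n,m)$. Then $\varepsilon=\sigma Z/Z-1$ is $\pi^nZ^{-m}$ times an element whose reduction is a unit of $k[[Z]]$. This assertion does not depend on the parameter $Z$. By 1.2 and 3.1 there is $y$ with $\sigma y=y+\pi^n$ whose reduction has order $m$, and the assertion is clear for $Z=y^{1/m}$.

On the disc $R[[Z]]$ centred at a ramification point, $\varepsilon$ vanishes on the generic fibre exactly at $Z=0$. So $\varepsilon$ is a unit times $\pi^nZ^{-m}$, and $-m>0$ is the ramification jump. This is (D1).

At a node $ZZ'=\pi^\tau$ fixed by $\sigma$, the function $\varepsilon$ has no zero on the generic fibre. Up to a unit it is therefore $\pi^nZ^{-m}=\pi^{n-m\tau}Z'^m$. Since $\sigma Z'/Z'-1=-\varepsilon/(1+\varepsilon)$, the other boundary has type $(n-m\tau,-m)$. The node below has thickness $p\tau$. At a node which is not fixed, both types are $(0,0)$. This gives (D2) and (D3).

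## IV. Two counterexamples

**4.1. The torsor theorem needs a hypothesis.** Let $Y=\operatorname{Spf}R\langle x,y,w\rangle$, let
$$\sigma(x,y,w)=(x+\pi,\ y+w,\ w),$$
and let $X$ be the quotient. Then $X$ is normal and flat with geometrically integral fibres, $Y$ is smooth, and the action on $Y_K$ is free. The action on $Y_k$ is generically free, so $n=0$ in 1.3. But the origin of $Y_k$ is fixed, so $Y\to X$ is not étale. By 1.3 it is not flat. Hence it is not a torsor under any finite flat group scheme.

**4.2. Realisation fails in degree $p^2$.** Let $p=3$. Take one line with root $\infty$ and marked points $0,1,-1$. Put $u=1/(t^3-t)$, and consider the tower of torsors
$$t_1^3=u,\qquad t_2^3=-u^3t_1,\qquad\text{with }(n_1,n_2)=(27,64).$$
Both curves are smooth. The exponents are $(-1,-10)$ at the marked points and $(5,32)$ at infinity. Give the root thickness $9$, and take the boundary type $\{(12,-5),(32,-32)\}$ and $r=51$.

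This is a datum in the sense of [S, 6.2.1], of type C with $\bar c_1=u$. Admissibility and the condition at the marked points follow from $3n_2>7n_1$ at both ends, together with $-10=3(-4)+2$ and $-32=3(-14)+10$. The genus is $51-15-32-4=0$, as required. The condition Deg.8 there is empty, since there is only one component.

**Proposition.** *No $\mathbb Z/9$-cover realises this datum, even after extending $R$.*

**Proof.** Suppose that one does. The disc is $|t|<|\pi|^{-9}$, and the branch points are the roots of a monic cubic $P$ reducing to $t^3-t$. We work over a completed algebraic closure of $K$. Let $|\cdot|_\lambda$ be the Gauss norm of radius $\lambda$, put $|g\,dt|_\lambda=\lambda|g|_\lambda$, and let $\rho=|\pi|^{-4}$.

For a Witt vector $a=(a_1,a_2)$ we use the norms and forms of [K]:
$$N_1=|a_1|,\quad N_2=\max(|a_1|^3,|a_2|),\qquad \omega_1=da_1,\quad \omega_2=a_1^2da_1+da_2 .$$
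Each $N_i$ is ultrametric and is cubed by Frobenius. Each $\omega_i$ is additive, vanishes on the image of Frobenius, and satisfies $|\omega_i|\le N_i$. So if $a$ and $b$ define the same cover, then
$$|\omega_i(a)-\omega_i(b)|\le\max(N_i(a),N_i(b),1)^{1/3}.\tag{1}$$

We use the boundary normal form [S, 2.6.1(c)]. It says that when $3n_2>7n_1>0$, the cover has a Witt vector $b$ with $|b_1|=|db_1|=|\pi|^{-3n_1}$ and $|b_2|=|db_2|=|\pi|^{-3n_2-2n_1}$. By 3.5, $n_1$ and $n_2$ are affine functions of $\log\lambda$ along the root annulus. So at each radius $\lambda\in\{1,\rho\}$ there is a representative $b$ with $N_i(b)=|\omega_i(b)|=s_i(\lambda)$, where
$$s_1(\lambda)=|\pi|^{-81}\lambda^{-5},\qquad s_2(\lambda)=|\pi|^{-246}\lambda^{-14}.$$

On $|t|\le\rho$, represent the cover by a Witt vector $a$ with poles only at the roots of $P$. Power series of norm less than $1$, and terms whose exponent is divisible by $3$, can be removed, first from $a_1$ and then from $a_2$. So we may assume that the $a_i$ are rational, with all exponents in their partial fraction expansions prime to $3$.

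If $d_1,d_2$ are their pole orders at a branch point, the upper ramification jumps there are $d_1$ and $\max(3d_1,d_2)$ [G]. By 3.5 the lower jumps are $1$ and $10$, so the upper jumps are $1$ and $4$. Thus
$$\omega_1(a)=\pi^{-81}h_1\,dt/P^2,\qquad \omega_2(a)=\pi^{-246}h_2\,dt/P^5,$$
with polynomials $h_1,h_2$.

At radius $1$ we have $|da_i|=|a_i|$. So (1) gives $|a_1|=s_1(1)$, and also $N_2(a)\ge s_2(1)>|a_1|^3$. Hence $N_2(a)=|\omega_2(a)|$, and (1) forces this number to be $s_2(1)$. Therefore $|h_i|_1=1$.

At radius $\rho$ we have $N_i(a)\le s_i(1)$. Otherwise, for the least offending $i$, the polynomial part of $a_i$ would dominate, since polar parts decrease as the radius grows. We would get $|\omega_i(a)|=N_i(a)>s_i(\rho)$, contradicting (1). As $s_i(1)^{1/3}\le s_i(\rho)$, inequality (1) now gives $|\omega_i(a)|_\rho\le s_i(\rho)$, that is, $|h_i|_\rho\le1$.

Consequently each $h_i$ is congruent modulo $\pi^4$ to a constant of absolute value $1$. In characteristic $3$ we have $a_1'''=0$ and $(a_1^2a_1'+a_2')''=-(a_1')^3$. These identities read
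$$(h_1P)''=0,\qquad (h_2P)''=-\pi^3h_1^3 .$$
The first gives $P''\equiv0\pmod{\pi^4}$. The second then gives $\pi^3\equiv0\pmod{\pi^4}$, which is absurd. ∎
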